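# Joint spectral multipliers on homogeneous Lie groups: a short proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $L_1,\dots,L_n$ be commuting, formally self-adjoint, homogeneous left-invariant differential operators on a homogeneous Lie group, and suppose that some polynomial in them is weighted subcoercive. Martini proved multiplier theorems of Mihlin–Hörmander and Marcinkiewicz type for their joint functional calculus.

We give a short proof of both theorems, with all of Martini's smoothness thresholds. The only fact about the operators taken from the literature is that one heat semigroup has Schwartz kernels. No interpolation of Besov spaces, trace theorem or strong maximal function is used, and both theorems come from the same scalar singular integral estimate.

## Introduction

### Fourier and spectral multipliers

**Fourier multipliers.** A function on $\mathbb R^n$ with more than $n/2$ derivatives in $L^2$, uniformly on dyadic annuli after rescaling, is a Fourier multiplier of $L^r$ for $1<r<\infty$ [Hör60]. The Marcinkiewicz theorem is the analogue in which each coordinate is rescaled separately [Ste70].

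**Spectral multipliers.** For a homogeneous sublaplacian on a stratified group, Christ [Chr91] and Mauceri and Meda [MM90] obtained the first of these results, with the homogeneous dimension in place of $n$. On Heisenberg and related groups the topological dimension suffices [Heb93, MS94, HZ95].

**Joint spectral multipliers.** After work on particular groups and operators, notably [MRS95, MRS96], general theorems were found by Martini [Mar10, Mar12]. Let $L=(L_1,\dots,L_n)$ be a homogeneous weighted subcoercive system on a group $G$ with degree of growth $Q_G$. His first theorem says that $m(L)$ is of weak type $(1,1)$ and bounded on $L^r(G)$, $1<r<\infty$, if $m$ satisfies a scale-invariant $L^p$ Besov condition of order
$$\beta>\frac{Q_G-h}{2}+\frac np-\frac{d}{\max\{2,p\}}. \tag{$*$}$$
The choice $(h,d)=(0,1)$ is always allowed. So is $(0,d)$ when the Plancherel measure is locally $d$-bounded, and $(h,1)$ when $G$ is $h$-capacious. His second theorem is of Marcinkiewicz type. It concerns several such systems, mapped into an arbitrary connected Lie group, and requires $(*)$ in each block of variables.

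### The new proof

We prove both results, in their general conditional form [Mar10, Theorems 5.2.6 and 5.3.7], together with the thresholds $(*)$ [Mar10, Propositions 5.2.1 and 5.3.1]. The only earlier proof of these statements that we know is Martini's. Three steps replace most of its machinery.

1. We conjugate a unitary group by the weight $(R+\rho)^N$, where $\rho$ is the distance from the identity. This shows that $N$ moments of a kernel cost $N+O(1)$ derivatives of the multiplier. Hölder's inequality, applied to each Littlewood–Paley piece, then gives the required thresholds. This removes the Gaussian bounds, the interpolation of Besov spaces and Triebel's trace theorem.
2. On capacious groups we use the identity $\mathcal Km=\psi*\mathcal Km*\psi$, where $\mathcal Km$ is the kernel of $m(L)$ and $\psi$ is a Schwartz function. It controls left and right derivatives at once, and removes the auxiliary subcoercive operator on $G\times G$.
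3. We place each translation between two spectral cut-offs. The resulting square function is bounded by the lemma that proves the Mihlin–Hörmander theorem. This removes Christ's strong maximal theorem [Chr92] and the transference of maximal operators. It also shows that the maximal function assumption in Martini's second theorem can be dropped.

Several ingredients are old. Fourier expansion of a function of a convolution operator goes back to Dixmier [Dix60]; see also [FS82, Hul84]. Conjugation by a slowly varying weight is the device of Combes and Thomas [CT73]. Bounds for unitary groups that need only polynomial kernel decay appear in [JN94, Heb95, COSY20], and [Mar17] proves a joint Mihlin–Hörmander theorem on doubling spaces from such decay.

Improving a crude weighted bound against the Plancherel formula is the idea of [MM90], and frequency decompositions are used for this in [DOS02]. The comparison of left and right derivatives is due to Hebisch and Zienkiewicz [HZ95]. Step 3 combines Stein's $g_\lambda^*$ argument [Ste70] with shifted square functions, which are familiar on $\mathbb R^n$ [Mus14, Haa25]. The hypotheses (I) and (J), the weights and measures of Proposition 3.3, and the formula of Proposition 3.2(iii) without cut-offs are Martini's.

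### Structure of the paper

Section 1 fixes notation. Section 2 constructs the functional calculus. Section 3 proves the kernel estimates, and Section 4 deduces the two theorems. No result of [Mar10, Mar12] is used in the proofs.

## 1. Preliminaries

### 1.1. Homogeneous groups

Let $G$ be a homogeneous Lie group, identified with its Lie algebra $\mathfrak g$. It has dilations $\delta_t$, homogeneous dimension $Q_\delta$ and a homogeneous norm $|\cdot|_\delta$. Put
$$f*g(x)=\int f(xy^{-1})g(y)\,dy,\qquad D_tf=t^{Q_\delta}f\circ\delta_t,\qquad \pi(f)=\int f(y)\,\pi(y^{-1})\,dy,$$
where $\pi$ is a strongly continuous representation by isometries. Then $\pi(f*g)=\pi(g)\pi(f)$, and $\pi(Df)=d\pi(D)\pi(f)$ for left-invariant differential operators $D$. In the right regular representation, $\pi(f)\phi=\phi*f$.

Let $\rho(x)$ be the distance of $x$ from the identity in a left-invariant Riemannian metric, and put $\langle x\rangle=1+\rho(x)$. The function $\rho$ is symmetric and subadditive. Take a basis of $\mathfrak g$ in which the $k$-th term of the descending central series is spanned by the vectors with $\kappa_i\ge k$. In the corresponding coordinates [Gui73],
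$$\langle x\rangle\simeq 1+\sum_i|x_i|^{1/\kappa_i},\qquad Q_G=\sum_i\kappa_i. \tag{1.1}$$
The coordinates with $\kappa_i=1$ may be any basis of the annihilator of $[\mathfrak g,\mathfrak g]$. By (1.1), $\langle\cdot\rangle^{-a}$ is integrable for $a>Q_G$, and $|\cdot|_\delta$ is bounded by a multiple of a power of $\langle\cdot\rangle$.

### 1.2. Weighted subcoercive systems

A *homogeneous weighted subcoercive system* consists of commuting, formally self-adjoint, left-invariant differential operators $L_1,\dots,L_n$, homogeneous of degrees $r_1,\dots,r_n>0$, such that $\Delta=P(L)$ is weighted subcoercive for some polynomial $P$. The last notion is that of [tER98], with the conventions of [Mar10, §1.4], and includes positive Rockland operators. Passing to the symmetric part of $\Delta$, we take $P$ real. We use subcoercivity only through the following qualitative part of [tER98, Theorems 1.1, 7.2, 8.2 and Corollary 8.3].

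**Theorem 1.1** (ter Elst and Robinson). *There are Schwartz functions $H_t$ on $G$, $t>0$, with the following property. In every unitary representation $\pi$, the operator $d\pi(\Delta)$ is essentially self-adjoint and bounded below on the smooth vectors, and $\pi(H_t)=\exp(-t\,\overline{d\pi(\Delta)})$.*

Set $\epsilon_t\lambda=(t^{r_1}\lambda_1,\dots,t^{r_n}\lambda_n)$. We write $\delta^k,\epsilon^k,D^k$ for $\delta_{2^k},\epsilon_{2^k},D_{2^k}$.

### 1.3. Smoothness conditions

We consider $\ell\ge1$ groups $G_l$, each with its own system $L_l=(L_{l,1},\dots,L_{l,n_l})$. An index $l$ marks the objects attached to $G_l$ and is omitted when $\ell=1$. Put
$$G^\times=\prod_lG_l,\qquad \mathbb R^{\vec n}=\prod_l\mathbb R^{n_l},\qquad \Omega=\prod_l(\mathbb R^{n_l}\setminus\{0\}),\qquad \epsilon^{\vec k}=\prod_l\epsilon_l^{k_l}.$$
We write $\langle x\rangle^{\vec a}=\prod_l\langle x_l\rangle^{a_l}$. Inequalities between vectors are componentwise, and a scalar stands for a constant vector.

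For $\vec j\in\mathbb N^\ell$, let $\Pi_{\vec j}$ be the tensor product of the usual inhomogeneous Littlewood–Paley projections on the spaces $\mathbb R^{n_l}$. For $1\le p\le\infty$ put
$$\|m\|_{p,\vec\beta}=\sup_{\vec j}\,2^{\vec j\cdot\vec\beta}\,\|\Pi_{\vec j}m\|_p .$$
This is the norm of the Besov space $S^{\vec\beta}_{p,\infty}B$ of dominating mixed smoothness, or of $B^\beta_{p,\infty}$ when $\ell=1$. It is dominated by the norm of $S^{\vec\beta}_{p,q}B$ for every $q$, so our statements cover every $q$. Bernstein's inequality reads
$$\|\partial^\gamma\Pi_{\vec j}m\|_{\tilde p}\lesssim\prod_l2^{j_l(|\gamma_l|+n_l/p-n_l/\tilde p)}\,\|\Pi_{\vec j}m\|_p\qquad(p\le\tilde p\le\infty). \tag{1.2}$$

Fix nonnegative $\eta_l\in C_c^\infty(\mathbb R^{n_l}\setminus\{0\})$ with $\sum_k\eta_l\circ\epsilon_l^{-k}=1$ off the origin, and let $\eta=\bigotimes_l\eta_l$. Define
$$m_{\vec k}=\eta\cdot(m\circ\epsilon^{\vec k}),\qquad [m]_{p,\vec\beta}=\sup_{\vec k\in\mathbb Z^\ell}\|m_{\vec k}\|_{p,\vec\beta},$$
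so that $m=\sum_{\vec k}m_{\vec k}\circ\epsilon^{-\vec k}$ on $\Omega$. Finiteness of $[m]_{p,\vec\beta}$ is the *Mihlin–Hörmander condition* when $\ell=1$, and the *Marcinkiewicz condition* in general. Other cut-offs, or continuous dilation parameters, give equivalent norms.

Besov norms ignore Lebesgue null sets, but spectral measures need not. As usual, we therefore work with the continuous representative: a *multiplier* is a bounded Borel function that is continuous on $\Omega$.

## 2. The joint functional calculus

The calculus is obtained from $n+1$ bounded convolution operators, with Schwartz kernels
$$b_0=H_1,\qquad b_j=L_jH_1\quad(1\le j\le n).$$
We write $b=(b_0,\dots,b_n)$ and $\Phi(\lambda)=e^{-P(\lambda)}(1,\lambda)$.

### 2.1. Joint spectral resolution

**Lemma 2.1.** *In every unitary representation $\pi$, the operators $d\pi(L_j)$ are essentially self-adjoint on the smooth vectors. Their closures $L_j^\pi$ commute strongly, and $\pi(b)=\Phi(L^\pi)$.*

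*Proof.* Write $L_j,\Delta$ for their images under $d\pi$, and put $S_t=\pi(H_t)$. The range of $S_t$ consists of smooth vectors, and $L_jS_t$ is bounded. For smooth vectors $u,v$, consider
$$s\mapsto\langle L_jS_su,S_{t-s}v\rangle=\langle S_su,L_jS_{t-s}v\rangle .$$
This function is continuous on $[0,t]$: use the second expression at $0$ and the first at $t$. Its derivative vanishes on $(0,t)$, since $L_j\Delta=\Delta L_j$. Hence $L_jS_t=S_tL_j$ on smooth vectors.

It follows that $B_0=S_1$ and $B_j=L_jS_1$ are bounded, self-adjoint and commuting. As $B_0$ is positive and injective, their joint spectral resolution defines strongly commuting self-adjoint operators $L_j^\pi=B_j/B_0$. These extend the $L_j$, because $B_ju=B_0L_ju$ for smooth $u$.

The union of the ranges of $\mathbf 1_{(c,\infty)}(B_0)$, $c>0$, is a core for $L_j^\pi$. It lies in the range of $B_0$, so it consists of smooth vectors. Thus $L_j^\pi$ is the closure of $L_j$. Finally, $P(L^\pi)$ is a self-adjoint extension of $\Delta$ and so equals its closure. This gives $B_0=e^{-P(L^\pi)}$ and $B_j=L_j^\pi B_0$. ∎

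### 2.2. Kernel transform and Plancherel measure

Let $E$ be the joint spectral resolution of $L$ on $L^2(G)$. For bounded Borel $m$ with compact support, set
$$\mathcal Km=(me^P)(L)\,b_0\in L^2(G).$$
Functions of $L$ commute with left translations, so $m(L)\phi=(me^P)(L)(\phi*b_0)=\phi*\mathcal Km$ for test functions $\phi$. By the spectral theorem,
$$\|\mathcal Km\|_2=\|m\|_{L^2(\sigma)},\qquad\text{where}\quad\sigma=e^{2P}\langle E(\cdot)b_0,b_0\rangle .$$
The Radon measure $\sigma$ is the *Plancherel measure*. Homogeneity of the $L_j$ gives
$$\mathcal K(m\circ\epsilon_{1/t})=D_t\,\mathcal Km. \tag{2.1}$$
Hence $\sigma(\epsilon_tA)=t^{Q_\delta}\sigma(A)$. In particular $\sigma(\{0\})=0$, and therefore $E(\{0\})=0$.

On $G^\times$ we use the resolution $\bigotimes_lE_l$, the vector $\bigotimes_lb_{l,0}$ and the polynomial $P=\sum_lP_l$ to define $\mathcal K$ in the same way. Then $\mathcal K(\bigotimes_lF_l)=\bigotimes_l\mathcal K_lF_l$, and $\|\mathcal KF\|_2\le C_K\|F\|_\infty$ for $F$ supported in a compact set $K$.

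Let $0\le d\le n$. A Radon measure $\tau$ on $\mathbb R^n$ is *locally $d$-bounded* if, for every compact $K\subset\mathbb R^n\setminus\{0\}$ and every $\varepsilon>0$, balls of small radius $t$ centred in $K$ have measure $O(t^{d-\varepsilon})$.

**Lemma 2.2.** *A Radon measure satisfying $\tau(\epsilon_tA)=t^c\tau(A)$ for some $c$ is locally $1$-bounded.*

*Proof.* The function $|\lambda|_\epsilon=\max_j|\lambda_j|^{1/r_j}$ is locally Lipschitz off the origin. So a small ball of radius $t$ centred in $K$ lies in a shell $\{a-Ct<|\lambda|_\epsilon\le a+Ct\}$ with $a\simeq1$. Since $\tau\{|\lambda|_\epsilon\le a\}$ is a constant times $a^c$, the shell has measure $O(t)$. ∎

## 3. Weighted inequalities for kernels

We prove a crude estimate with arbitrarily large weights, and an accurate one with a small weight. Hölder's inequality then combines them.

### 3.1. Smooth multipliers

Let $B=(B_0,\dots,B_n)$ be the operators $f\mapsto f*b_j$ on $L^2(G)$.

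**Lemma 3.1.** *For $N\in\mathbb N$ and $\xi\in\mathbb R^{1+n}$,*
$$\|\langle\cdot\rangle^Ne^{i\xi\cdot B}b_0\|_2\le C_N(1+|\xi|)^N .$$

*Proof.* Put $R=1+|\xi|$, $w=(R+\rho)^N$ and $A=\xi\cdot B$. Since $|\rho(x)-\rho(xy^{-1})|\le\rho(y)$,
$$\Big|\frac{w(x)}{w(xy^{-1})}-1\Big|\le\Big(1+\frac{\rho(y)}R\Big)^N-1\le\frac{\langle y\rangle^N}{R}.$$
By Young's inequality, $wAw^{-1}=A+V$ on $L^2(G)$, where
$$\|V\|\le R^{-1}\|\langle\cdot\rangle^N\,\xi\cdot b\|_1\le C_N .$$
Summing the exponential series gives $we^{iA}w^{-1}=e^{i(A+V)}$. As $A$ is self-adjoint, this operator has norm at most $e^{\|V\|}$. The lemma follows from $\langle\cdot\rangle^N\le w\le R^N\langle\cdot\rangle^N$. ∎

**Proposition 3.2.** *Let $F$ be smooth and supported in a compact set $K\subset\mathbb R^{\vec n}$.*

*(i) For $\vec N\in\mathbb N^\ell$,*
$$\|\langle\cdot\rangle^{\vec N}\mathcal KF\|_2\le C_{K,\vec N}\max_{|\gamma_l|\le N_l+n_l+2}\|\partial^\gamma F\|_\infty .$$

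*(ii) $\mathcal KF$ is a Schwartz function.*

*(iii) Let $\pi_l$ be unitary representations of the $G_l$ on one Hilbert space, such that the members of $L^\pi=(L_1^{\pi_1},\dots,L_\ell^{\pi_\ell})$ commute strongly. Let $\zeta=\bigotimes_l\zeta_l$ with $\zeta_l$ bounded and Borel, and put $T_l=\zeta_l(L_l^{\pi_l})$. Then*
$$(\zeta^2F)(L^\pi)=\int_{G^\times}\mathcal KF(y)\,\big[T_1\pi_1(y_1^{-1})T_1\big]\cdots\big[T_\ell\pi_\ell(y_\ell^{-1})T_\ell\big]\,dy .$$
*In particular, $F(L^\pi)=\pi(\mathcal KF)$ when $\ell=1$.*

*Proof.* Choose $\chi\in C_c^\infty(0,\infty)$ with $\chi(e^{-P_l(\lambda_l)})=e^{P_l(\lambda_l)}$ for all $\lambda\in K$ and all $l$. For $t_l=(t_{l,0},t_l')\in\mathbb R^{1+n_l}$, define the test function
$$g(t)=F\Big(\frac{t_1'}{t_{1,0}},\dots,\frac{t_\ell'}{t_{\ell,0}}\Big)\prod_l\chi(t_{l,0}).$$
It satisfies $g(\Phi_1(\lambda_1),\dots,\Phi_\ell(\lambda_\ell))=F(\lambda)e^{P(\lambda)}$. Write $g(t)=\int\hat g(\xi)e^{i\xi\cdot t}\,d\xi$. By Lemma 2.1,
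$$\mathcal KF=\int\hat g(\xi)\,\bigotimes_le^{i\xi_l\cdot B_l}b_{l,0}\;d\xi. \tag{3.1}$$
The change of variables acts on each block separately. So integration by parts bounds $|\hat g(\xi)|\prod_l(1+|\xi_l|)^{N_l+n_l+2}$ by the right-hand side of (i). Lemma 3.1 now gives (i). It also shows that (3.1) converges in $L^1(G^\times)$.

For (ii), write $\mathcal KF=\mathcal K(Fe^P)*\bigotimes_lb_{l,0}$. The first factor has finite moments of all orders by (i), and the second is Schwartz. Thus every left-invariant derivative of $\mathcal KF$ decays rapidly.

For (iii), the exponential series for $e^{i\xi_l\cdot B_l}b_{l,0}$ converges in $L^1(G_l)$, so
$$\pi_l(e^{i\xi_l\cdot B_l}b_{l,0})=e^{i\xi_l\cdot\pi_l(b_l)}\pi_l(b_{l,0})=(e^{i\xi_l\cdot\Phi_l}e^{-P_l})(L_l^{\pi_l}).$$
Insert (3.1) in the integral of (iii). Integrating in $y$ replaces the $l$-th bracket by $(\zeta_l^2e^{i\xi_l\cdot\Phi_l}e^{-P_l})(L_l^{\pi_l})$. Integrating in $\xi$ then gives $(\zeta^2F)(L^\pi)$. ∎

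### 3.2. Weighted Plancherel inequalities

For a single system, $s\ge0$ and $0\le d\le n$, consider the following condition.

> **Hypothesis $(\mathrm J_{s,d})$.** For every $\alpha>s$ there are a locally $d$-bounded measure $\tau$ and a Borel function $u>0$ on $G$ such that $\langle\cdot\rangle^{-2\alpha}u\in L^1(G)$, $1/u$ is bounded by a multiple of a power of $\langle\cdot\rangle$, and
> $$\|u^{-1/2}\mathcal Km\|_2\le C_K\|m\|_{L^2(\tau)}$$
> for all smooth $m$ supported in a compact set $K\subset\mathbb R^n\setminus\{0\}$.

The hypothesis of the same name in [Mar10, §5.3] implies this one. It asks in addition that $u$ be symmetric and that an associated maximal operator be bounded.

Let $\mathfrak z$ be the centre of $\mathfrak g$, and let $Y_1,Y_2,\dots$ be a basis of $\mathfrak y=\{y:[y,\mathfrak g]\subset\mathfrak z\}$. Put
$$J(x,\nu)=\Big(\sum_i\nu([x,Y_i])^2\Big)^{1/2}\qquad(x\in\mathfrak g,\ \nu\in\mathfrak z^*).$$
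The group is *$h$-capacious* if there are linearly independent homogeneous $\omega_1,\dots,\omega_h\in(\mathfrak g/\mathfrak z)^*$ and linearly independent homogeneous $z_1,\dots,z_h\in\mathfrak z$ with
$$|\omega_j(x)|\,|\nu(z_j)|\le J(x,\nu)\qquad\text{for all }j,x,\nu. \tag{3.2}$$

**Proposition 3.3.** *(i) If $\sigma$ is locally $d$-bounded, then $(\mathrm J_{Q_G/2,\,d})$ holds. This is always the case for $d=1$.*

*(ii) If $G$ is $h$-capacious, then $(\mathrm J_{(Q_G-h)/2,\,1})$ holds.*

*Proof.* For (i), take $u=1$ and $\tau=\sigma$, and use Lemma 2.2.

For (ii), given $\alpha>(Q_G-h)/2$, choose $a\in(0,1)$ with $2\alpha>Q_G-ha$, and set
$$u(x)=\prod_j(1+|\omega_j(x)|)^{-a}.$$
By the Jacobi identity, $[\mathfrak g,\mathfrak g]$ commutes with $\mathfrak y$, so (3.2) forces each $\omega_j$ to vanish on $[\mathfrak g,\mathfrak g]$. We may therefore include the $\omega_j$ among the coordinates with $\kappa_i=1$ in (1.1). Then $\int_{\langle x\rangle\le R}u\lesssim R^{Q_G-ha}$, so $\langle\cdot\rangle^{-2\alpha}u$ is integrable. Also $1/u\lesssim\langle\cdot\rangle^h$.

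Write $\mathfrak g=\mathfrak v\oplus\mathfrak z$, and let $\hat f(v,\nu)$ be the Fourier transform in the central variable. Let $W_i$ be the difference of the left- and right-invariant vector fields generated by $Y_i$. Since $[x,Y_i]$ is central,
$$\exp(-tY_i)\,x\,\exp(tY_i)=x+t[x,Y_i].$$
Hence $W_i$ multiplies $\hat f$ by $i\nu([v,Y_i])$, and $(1-\sum_iW_i^2)^h$ multiplies it by $(1+J^2)^h$.

Let $\psi$ be the kernel of a test function equal to $1$ on $K$. Derivatives of $\psi*f*\psi$ that are right-invariant fall on the first factor, and those that are left-invariant fall on the last. As $\psi$ is Schwartz, Young's inequality gives
$$\|(1+J^2)^h\hat f\|_2\lesssim\|f\|_2\qquad\text{whenever } f=\psi*f*\psi\in L^2(G). \tag{3.3}$$

For $I\subset\{1,\dots,h\}$, let $\Lambda_I$ be the operator that multiplies $\hat f$ by $\prod_{j\in I}|\nu(z_j)|^{-a/2}$. Since $a<1$ and the $z_j$ are independent, its domain contains the Schwartz functions. It is a function of the central translations, so it commutes with left and right convolutions and with bounded functions of $L$. In particular (3.3) applies to $f=\Lambda_I\mathcal Km$. By (3.2),
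$$\frac1{u(v)}\le(1+J(v,\nu))^h\prod_j\big(1+|\nu(z_j)|^{-a}\big).$$
Expanding the product and using (3.3), we get
$$\|u^{-1/2}\mathcal Km\|_2^2\lesssim\sum_I\|\Lambda_I\mathcal Km\|_2^2=\sum_I\int|m|^2\,d\tau_I,\qquad \tau_I=e^{2P}\langle E(\cdot)\Lambda_Ib_0,\Lambda_Ib_0\rangle .$$
Each $\tau_I$ is a Radon measure, with $\tau_I(A)=\|\Lambda_I\mathcal K\mathbf 1_A\|_2^2$ for bounded $A$. It is homogeneous, by (2.1) and the homogeneity of the $z_j$. By Lemma 2.2 we can take $\tau=\sum_I\tau_I$. ∎

### 3.3. Multipliers of limited smoothness

**Proposition 3.4.** *Suppose that each system $L_l$ satisfies $(\mathrm J_{s_l,d_l})$, that $1\le p\le\infty$, and that*
$$\vec\beta>\vec s+\frac{\vec n}p-\frac{\vec d}{\max\{2,p\}}. \tag{3.4}$$
*There are $\varepsilon>0$ and a function $w>0$ on $G^\times$, with $\langle\cdot\rangle^{2\varepsilon}w\in L^1(G^\times)$, such that*
$$\|w^{-1/2}\mathcal Km\|_2\le C_K\|m\|_{p,\vec\beta}$$
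*for every continuous $m$ supported in a compact set $K\subset\Omega$. If the right-hand side is finite, Proposition 3.2(iii) also holds for $F=m$.*

*Proof.* For $p<2$, (1.2) gives $\|m\|_{2,\,\vec\beta-\vec n/p+\vec n/2}\lesssim\|m\|_{p,\vec\beta}$. So we may assume $p\ge2$. Normalize $\|m\|_{p,\vec\beta}=1$. Choose $\vec\alpha>\vec s$ and $\varepsilon>0$ such that
$$\vec a:=(\vec n-\vec d)/p+\varepsilon-\vec\beta\quad\text{satisfies}\quad\vec a+\vec\alpha+\varepsilon<0 .$$
Let $u_l,\tau_l$ be given by $(\mathrm J_{s_l,d_l})$ for $\alpha_l$. Put $u=\bigotimes_lu_l$ and $w=\langle\cdot\rangle^{-2(\vec\alpha+\varepsilon)}u$. Then $\langle\cdot\rangle^{2\varepsilon}w$ is integrable.

Take $\zeta=\bigotimes_l\zeta_l\in C_c^\infty(\Omega)$ equal to $1$ on $K$. Let $\tau$ be the product of the restrictions of the $\tau_l$ to $\operatorname{supp}\zeta_l$. We estimate the kernel of $F_{\vec j}=\zeta\,\Pi_{\vec j}m$ in two ways.

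*The accurate estimate.* A tensor product of bounded Hilbert space operators is bounded. So the inequalities $(\mathrm J_{s_l,d_l})$ give
$$\|u^{-1/2}\mathcal KF\|_2\lesssim\|F\|_{L^2(\bigotimes_l\tau_l)}$$
for finite sums $F$ of tensor products of test functions supported in a fixed compact subset of $\Omega$. By uniform approximation and Fatou's lemma, this holds for $F=F_{\vec j}$. As $\tau$ is finite and $p\ge2$,
$$\|u^{-1/2}\mathcal KF_{\vec j}\|_2\lesssim\|\Pi_{\vec j}m\|_{L^p(\tau)}.$$

We have $\Pi_{\vec j}m=(\Pi_{\vec j}m)*\phi_{\vec j}$, where $\phi_{\vec j}=\bigotimes_l2^{j_ln_l}\phi_l(2^{j_l}\cdot)$ and the $\phi_l$ are fixed Schwartz functions. A cube of side $2^{-j_l}$ has measure $O(2^{-j_l(d_l-\varepsilon)})$ for the $l$-th factor of $\tau$. Summing over a grid of such cubes,
$$\sup_{\mu}\int|\phi_{\vec j}(\lambda-\mu)|\,d\tau(\lambda)\lesssim2^{\vec j\cdot(\vec n-\vec d+\varepsilon)}.$$
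For $p<\infty$, Jensen's inequality gives $|\Pi_{\vec j}m|^p\lesssim|\Pi_{\vec j}m|^p*|\phi_{\vec j}|$. Integrating against $\tau$, we obtain
$$\|u^{-1/2}\mathcal KF_{\vec j}\|_2\lesssim2^{\vec j\cdot\vec a}. \tag{3.5}$$
For $p=\infty$, (3.5) is immediate.

*The crude estimate.* By Proposition 3.2(i), (1.2) and the polynomial bound on $1/u$, there is a constant $c$, **independent of $\vec N$**, such that for all real $\vec N\ge0$
$$\|\langle\cdot\rangle^{\vec N}u^{-1/2}\mathcal KF_{\vec j}\|_2\le C_{\vec N}\,2^{\vec j\cdot(\vec N+c)}. \tag{3.6}$$

Let $0<\theta<1$ and take $\vec N=(\vec\alpha+\varepsilon)/\theta$. Hölder's inequality between (3.5) and (3.6) gives
$$\|w^{-1/2}\mathcal KF_{\vec j}\|_2\le C_\theta\,2^{\vec j\cdot((1-\theta)\vec a+\vec\alpha+\varepsilon+\theta c)} .$$
For small $\theta$ this is summable in $\vec j$. Hence $\sum_{\vec j}\mathcal KF_{\vec j}$ converges absolutely in $L^2(w^{-1}dx)$, and so in $L^1$.

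The sums of the $F_{\vec j}$ over $\max_lj_l\le i$ converge uniformly to $m$ as $i\to\infty$, because $m$ is uniformly continuous. Their kernels therefore converge in $L^2$ to $\mathcal Km$. This identifies the sum of the series, and lets us pass to the limit in Proposition 3.2(iii). ∎

## 4. Multiplier theorems

It remains to add up the dyadic pieces of the multiplier. One lemma does this for both theorems.

### 4.1. Singular integral operators

We use three classical facts.

- **Calderón–Zygmund theorem** [Ste93, §I.5]. Fix $c>1$ and let $f\in L^1(G)$. Suppose that $\phi\mapsto\phi*f$ has norm at most $A$ on $L^2$, and that $\int_{|x|_\delta\ge c|y|_\delta}|f(y^{-1}x)-f(x)|\,dx\le A$ for all $y$. Then this operator is of weak type $(1,1)$ and bounded on $L^r$, $1<r\le2$, with norms $O(A)$.
- **Transference** [CW77, Theorem 2.4]. Let $\pi$ be a strongly continuous isometric representation of an amenable group, such as $G$, on an $L^r$ space, $1<r<\infty$. For $f\in L^1(G)$, the norm of $\pi(f)$ is at most that of $\phi\mapsto\phi*f$ on $L^r(G)$.
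- **Khinchin's inequality** [Ste70, Appendix D]. For independent random signs $\varsigma_{l,k}$ and $1<r<\infty$, we have $\big(\sum_{\vec k}|c_{\vec k}|^2\big)^{r/2}\lesssim\mathbb E\big|\sum_{\vec k}\varsigma_{1,k_1}\cdots\varsigma_{\ell,k_\ell}c_{\vec k}\big|^r$.

From now on, $\zeta_l\in C_c^\infty(\mathbb R^{n_l}\setminus\{0\})$ is real and equal to $1$ on $\operatorname{supp}\eta_l$. We put $\zeta=\bigotimes_l\zeta_l$ and $\psi_l=\mathcal K_l\zeta_l$.

**Lemma 4.1.** *Let $\ell=1$ and $\varepsilon>0$. Let $\mu_k$ be finitely many complex measures on $G$, indexed by distinct integers, with $\int\langle x\rangle^\varepsilon\,d|\mu_k|\le A$. Then right convolution by*
$$\sum_kD^k(\psi*\mu_k*\psi)$$
*is of weak type $(1,1)$ and bounded on $L^r(G)$, $1<r<\infty$, with norms at most $C_\varepsilon A$ and $C_{\varepsilon,r}A$.*

*Proof.* The operator is $\sum_kT_kM_kT_k$, where $T_k=(\zeta\circ\epsilon^{-k})(L)$ and $\|M_k\|_{2\to2}\le A$. Since $\sum_k(\zeta\circ\epsilon^{-k})^2$ is bounded, $\sum_k\|T_k\phi\|_2^2\lesssim\|\phi\|_2^2$. The $L^2$ bound follows by the Cauchy–Schwarz inequality.

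Put $f_k=\psi*\mu_k*\psi$. As $\psi$ is Schwartz and $\langle\cdot\rangle$ is submultiplicative, there is $a>0$ such that
$$\int|x|_\delta^a\,|f_k(x)|\,dx\lesssim A,\qquad \|f_k(y^{-1}\cdot)-f_k\|_1\lesssim A\,\|\psi(y^{-1}\cdot)-\psi\|_1\lesssim A\,|y|_\delta^a .$$
Choose $c>1$ so that $|x|_\delta\ge c|y|_\delta$ implies $|y^{-1}x|_\delta\ge|y|_\delta$. After rescaling, the two bounds give
$$\int_{|x|_\delta\ge c|y|_\delta}|D^kf_k(y^{-1}x)-D^kf_k(x)|\,dx\lesssim A\min\{(2^k|y|_\delta)^a,(2^k|y|_\delta)^{-a}\}.$$
The sum over $k$ is $O(A)$, so the Calderón–Zygmund theorem applies. The adjoint operator has the same form, which settles $r>2$. ∎

### 4.2. Mihlin–Hörmander multipliers

Here $\ell=1$. The theorem is stated under the following condition.

> **Hypothesis $(\mathrm I_{p,s})$.** For every $\beta>s$ and every compact $K\subset\mathbb R^n\setminus\{0\}$, we have $\|\mathcal Km\|_1\le C_{K,\beta}\|m\|_{p,\beta}$ for all smooth $m$ supported in $K$.

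In [Mar10, §5.2] this is required for one compact set whose dilated interiors cover $\mathbb R^n\setminus\{0\}$, and for one Besov index $q$. The two versions are equivalent, by (2.1), a partition of unity and the strictness of $\beta>s$.

By Proposition 3.4 and the Cauchy–Schwarz inequality, $(\mathrm J_{s,d})$ implies $(\mathrm I_{p,\,s+n/p-d/\max\{2,p\}})$. Thus Proposition 3.3 supplies $(\mathrm I_{p,s})$ with $s$ equal to the right-hand side of $(*)$.

**Theorem 4.2.** *Suppose that $(\mathrm I_{p,s})$ holds and $\beta>s$; in particular, $\beta$ may be any order satisfying $(*)$. If $m$ is a multiplier with $[m]_{p,\beta}<\infty$, then $m(L)$ is of weak type $(1,1)$ and bounded on $L^r(G)$ for $1<r<\infty$. The norms are bounded by constant multiples of $[m]_{p,\beta}$.*

*Proof.* Normalize $[m]_{p,\beta}=1$ and fix $\beta'\in(s,\beta)$. For a given $k$, put $F_j=\zeta\,\Pi_jm_k$. Multiplication by a test function is bounded on Besov spaces [Tri83, §2.8.2], so
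$$\|\mathcal KF_j\|_1\lesssim\|F_j\|_{p,\beta'}\lesssim\|\Pi_jm_k\|_{p,\beta'}\lesssim2^{j(\beta'-\beta)}.$$
Proposition 3.2(i), (1.2) and the Cauchy–Schwarz inequality give $\|\langle\cdot\rangle\mathcal KF_j\|_1\lesssim2^{jc}$ for some $c$. By Hölder's inequality,
$$\|\langle\cdot\rangle^\varepsilon\mathcal KF_j\|_1\lesssim2^{j((1-\varepsilon)(\beta'-\beta)+\varepsilon c)},$$
which is summable for small $\varepsilon>0$. Since $\sum_jF_j=m_k$ uniformly, we get $\sup_k\|\langle\cdot\rangle^\varepsilon\mathcal Km_k\|_1\lesssim1$.

Now $m_k=\zeta m_k\zeta$, so the kernel of $(m_k\circ\epsilon^{-k})(L)$ is $D^k(\psi*\mathcal Km_k*\psi)$. Lemma 4.1 bounds the finite sums of these operators uniformly. The sums converge strongly on $L^2$ to $m(L)$, because $E(\{0\})=0$. Fatou's lemma completes the proof. ∎

### 4.3. Marcinkiewicz multipliers

Let $\widetilde G$ be a connected Lie group with a right Haar measure, and let $\upsilon_l:G_l\to\widetilde G$ be homomorphisms. Put $\pi_l(y)f(x)=f(x\,\upsilon_l(y))$ and $L_l^\flat=L_l^{\pi_l}$. Assume that all members of $L^\flat=(L_1^\flat,\dots,L_\ell^\flat)$ commute strongly on $L^2(\widetilde G)$. The subgroups $\upsilon_l(G_l)$ need not commute with one another.

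Define
$$T_{l,k}=(\zeta_l\circ\epsilon_l^{-k})(L_l^\flat)=\pi_l(D^k\psi_l),\qquad U_{l,k}(y_l)=T_{l,k}\,\pi_l(\delta^{-k}y_l^{-1})\,T_{l,k},$$
and, for $y\in G^\times$,
$$U_{\vec k}(y)=U_{1,k_1}(y_1)\cdots U_{\ell,k_\ell}(y_\ell),\qquad S_yf=\Big(\sum_{\vec k}|U_{\vec k}(y)f|^2\Big)^{1/2}.$$
For $f\in C_c(\widetilde G)$, the function $U_{\vec k}(y)f(x)$ is bounded and jointly continuous in $(x,y)$.

**Lemma 4.3.** *For $\varepsilon>0$, $1<r<\infty$ and $f\in C_c(\widetilde G)$,*
$$\|S_yf\|_r\le C_{\varepsilon,r}\,\langle y\rangle^\varepsilon\|f\|_r .$$

*Proof.* If $\mu$ is the unit mass at $y_l$, then $U_{l,k}(y_l)=\pi_l(D^k(\psi_l*\mu*\psi_l))$. By Lemma 4.1 and transference, for any signs and any $i$,
$$\Big\|\sum_{|k|\le i}\varsigma_{l,k}\,U_{l,k}(y_l)\Big\|_{r\to r}\lesssim\langle y_l\rangle^\varepsilon .$$
Compose these operators in the order $l=1,\dots,\ell$, apply Khinchin's inequality, and let $i\to\infty$. ∎

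**Theorem 4.4.** *Suppose that each $L_l$ satisfies $(\mathrm J_{s_l,d_l})$, that $1\le p\le\infty$, and that (3.4) holds; in particular, each $\beta_l$ may be any order satisfying $(*)$ for $L_l$. If $m$ is a multiplier vanishing outside $\Omega$, then*
$$\|m(L^\flat)\|_{L^r(\widetilde G)\to L^r(\widetilde G)}\le C_r\,[m]_{p,\vec\beta}\qquad(1<r<\infty).$$

*Proof.* Normalize $[m]_{p,\vec\beta}=1$. Since $m(L^\flat)^*=\overline m(L^\flat)$, we may assume $r\ge2$. Put $M_{\vec k}=(m_{\vec k}\circ\epsilon^{-\vec k})(L^\flat)$, so that $m(L^\flat)=\sum_{\vec k}M_{\vec k}$ strongly on $L^2$.

Let $w$ and $\varepsilon$ be given by Proposition 3.4. That proposition lets us apply Proposition 3.2(iii) to $m_{\vec k}=\zeta^2m_{\vec k}$ and the representations $\pi_l\circ\delta^{-k_l}$. We obtain
$$M_{\vec k}=\int_{G^\times}\mathcal Km_{\vec k}(y)\,U_{\vec k}(y)\,dy,\qquad\|w^{-1/2}\mathcal Km_{\vec k}\|_2\lesssim1 .$$
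For $f\in C_c(\widetilde G)$, the Cauchy–Schwarz inequality therefore gives the pointwise bound
$$\sum_{\vec k}|M_{\vec k}f|^2\lesssim\int_{G^\times}(S_yf)^2\,w(y)\,dy .$$
By Minkowski's inequality in $L^{r/2}$ and Lemma 4.3,
$$\Big\|\Big(\sum_{\vec k}|M_{\vec k}f|^2\Big)^{1/2}\Big\|_r^2\lesssim\int\|S_yf\|_r^2\,w(y)\,dy\lesssim\|f\|_r^2\int\langle y\rangle^{2\varepsilon}w(y)\,dy\lesssim\|f\|_r^2 .$$

At the identity $e$ of $G^\times$, the operator $U_{\vec k}(e)=(\zeta^2\circ\epsilon^{-\vec k})(L^\flat)$ is self-adjoint, and $U_{\vec k}(e)M_{\vec k}=M_{\vec k}$. Hence, for $g\in C_c(\widetilde G)$,
$$|\langle m(L^\flat)f,g\rangle|=\Big|\sum_{\vec k}\langle M_{\vec k}f,U_{\vec k}(e)g\rangle\Big|\le\Big\|\Big(\sum_{\vec k}|M_{\vec k}f|^2\Big)^{1/2}\Big\|_r\,\|S_eg\|_{r'}\lesssim\|f\|_r\|g\|_{r'},$$
by Lemma 4.3 once more. ∎

*Remark.* The condition that $m$ vanish outside $\Omega$ is missing from [Mar10, Theorem 5.3.7] and was added in [Mar12]. It is no restriction when the spectral resolution of $L^\flat$ is carried by $\Omega$. In general it cannot be omitted. Take $G_1=G_2=\widetilde G=\mathbb R$, $L_1=L_2=-i\partial$, $\upsilon_1$ the identity and $\upsilon_2$ trivial. Then $m(L^\flat)=m(-i\partial,0)$, and $[m]_{p,\vec\beta}$ carries no information about $m(\cdot,0)$.
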